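\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\A{{\mathfrak A}}
\def\Max{{\mathfrak M}}
\def\cH{{\mathcal H}}
\def\cG{{\mathcal G}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cD{{\mathcal D}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cP{{\mathcal P}}
\def\cR{{\mathcal R}}
\def\reals{{\mathbb R}}
\def\complex{{\mathbb C}}
\def\integers{{\mathbb Z}}
\def\eps{\varepsilon}
\def\out{\pi^{\rm out}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\title{Spin, Statistics, and Soft Photons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The relation between modular P$_1$CT-symmetry and the
  spin-statistics connection is investigated for charges with
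  long-range fields, for which neither localization nor boost
  covariance is available. The connection turns out to fail. The free
  Maxwell field in four dimensions has an irreducible, locally Fock
  representation of positive energy, covariant under translations and
  rotations, in which all angular momenta are half-integer. It is
  given by an automorphism, obeys Bose statistics, and is equivalent
  to the vacuum representation on every light cone. In any theory, a
  rotation covariant sector with an outgoing photon field shares its
  charge class with a sector of the opposite univalence. On the other
  hand, Pauli's relation is proved for the charges whose long-range
  field preserves the algebras of distant half-spaces.
\end{abstract}

\section{Introduction}

The proofs of the spin-statistics connection have been freed from one
assumption after the other. Doplicher, Haag, and Roberts \cite{DHR}
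and Buchholz and Epstein \cite{BE} derived the connection from the
observables for massive particles whose charges can be localized in
bounded regions or in spacelike cones. Guido and Longo \cite{GL} and
Kuckert \cite{Kuc95} deduced it from the geometric action of the
modular objects of wedge algebras. Kuckert and Lorenzen
\cite{Kuc05,KL} then showed that the modular P$_1$CT-symmetry of a
quantum field suffices, whatever its mass spectrum and its number of
components. For recent extensions to other symmetry groups, see Ref.\
\cite{MNO}. All these theorems concern charges that can be localized
in a wedge.

The charge of the electron is not of this kind. By Gauss' law, it is
accompanied by a field that reaches spacelike infinity, the boosts are
not implemented in its sectors, and there is no sharp mass shell
\cite{FMS,Buc82,Buc86}. The question of spin and statistics still
makes sense. If the long-range field is isotropic, the rotations are
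implemented, and the rotation by $2\pi$ is a sign, the {\it
  univalence} of the sector. Statistics has been defined in two ways.
Buchholz, Doplicher, Morchio, Roberts, and Strocchi \cite{BDMRS} use
the asymptotic commutation relations of charges that are moved far
apart. Buchholz and Roberts \cite{BR} assign Bose or Fermi statistics
to simple {\it charge classes}, in which sectors are identified if
they agree on a forward light cone. Does Pauli's relation hold in this
setting, at least if the observables exhibit modular P$_1$CT-symmetry?

It will be shown that it does not, with either definition, and that it
already fails for the free Maxwell field. A cloud of infinitely many
soft photons can carry half-integer angular momentum while remaining a
boson. The same cloud can be added to any covariant sector with an
outgoing photon field, where it reverses the univalence and leaves the
charge class unchanged. So a further property of the long-range field
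is needed, and we identify one that suffices: the field must act
locally on distant observables. Under this condition, a
spin-statistics theorem is proved without any localization of the
charge.

Streater and Wilde found fermion states of the massless Bose field in
two dimensions \cite{SW}, and Streater has proposed to look for
similar representations of the free Maxwell field in four
\cite{Str}. The infrared representations usually considered are
coherent or quasifree \cite{KPR,FMS}, and we do not know of an earlier
one with half-integer angular momentum. Our cloud is not quasifree.
Its mechanism is borrowed from the valence-bond chain of Affleck,
Kennedy, Lieb, and Tasaki \cite{AKLT}, where a half-infinite chain of
integer spins carries a spin $\frac12$ at its end. We use it in the
form of a cocycle wave function, cf.\ Ref.\ \cite{CGLW}. The sites of
our chain are photon modes of ever longer wavelength, so the total
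energy stays under control while the other end of the chain
disappears in the infrared. Half-integer angular momentum also arises
from bosons in the presence of a magnetic monopole, but there the
statistics changes along with it \cite{Gol}. The proof of the positive
result develops an idea of Refs.\ \cite{GL,Kuc95}, namely, to compare
a wedge with its image under a rotation by $\pi$.

This article is organized as follows. Section \ref{sect:prel} fixes
the setting, and Section \ref{sect:statements} contains the
definitions and the three theorems. The cloud is constructed in
Section \ref{sect:proofs}, and the spin-statistics theorem is proved
in Section \ref{sect:spst}. The conclusion says what remains open.

\subsection{Preliminaries}\label{sect:prel}

Let $O\mapsto\A(O)$ be a local net of von Neumann algebras on the
double cones of $\reals^{1+3}$. It acts in a separable Hilbert space
$\cH_0$ and is covariant under a representation $U$ of the Poincar\'e
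group with the spectrum condition and a unique vacuum $\Omega$. Write
$\alpha_g:=\Ad U(g)$. For an unbounded region $S$, let $\A(S)$ be the
C$^*$-algebra generated by the $\A(O)$ with $\overline O\subset S$.
The algebra $\A:=\A(\reals^{1+3})$ acts irreducibly. The open forward
light cone is denoted by $V$, and $|x|:=|x_0|+|\vec x|$. The letter
$a$ always denotes a spatial translation; $U(a)$ tends weakly to the
projection onto $\Omega$ as $|a|\to\infty$. Scalar products are
antilinear in the first argument.

Let $W:=\{x:\,x_1>|x_0|\}$ and $jx:=(-x_0,-x_1,x_2,x_3)$. We assume
that $\cM:=\A(W)''$ is a factor with cyclic and separating vector
$\Omega$, and that its modular conjugation $J$ exhibits {\it modular
  P$_1$CT-symmetry}:
\[ J\A(O)J=\A(jO),\qquad JU(g)J=U(jgj). \]
In particular, $\cM'=\A(-W)''$. The net $\Max$ of the free Maxwell
field has all these properties \cite{BW}.

Put $\cG:=\reals^{1+3}\rtimes SU(2)$ and $\cE:=\reals^3\rtimes SU(2)$.
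Let $h_1,h_3\in SU(2)$ cover the rotations by $\pi$ about the first
and the third axis. Conjugation by $j$ lifts to $SU(2)$ as
$jhj:=h_1hh_1^{-1}$, so $jh_3j=-h_3$.

A representation $\pi$ of $\A$ in a separable Hilbert space is called
{\it covariant} if the action of $\cG$ is implemented by a continuous
unitary representation $U_\pi$ with energy-momentum spectrum in
$\overline V$. Boosts are not required. If $\pi$ is irreducible, then
$U_\pi|_\cE$ is unique, because $\cE$ has no nontrivial characters.
The {\it univalence} of $\pi$ is the sign
\[ \sigma(\pi):=U_\pi(-1),\qquad -1\in SU(2). \]
All angular momenta in $\pi$ are integer if $\sigma(\pi)=1$, and
half-integer if $\sigma(\pi)=-1$.

\subsection{Charges with long-range fields: definitions and statements}
\label{sect:statements}

Let $\rho$ be an automorphism of $\A$. For $q\in\integers$, let
$\cH_q$ be a copy of $\cH_0$. Put
$\hat\cH:=\bigoplus_q\cH_q$ and $\hat\pi(A):=\bigoplus_q\rho^q(A)$,
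and let $\psi$ be the unitary that maps each $\cH_q$ identically onto
$\cH_{q+1}$. Then $\psi^*\hat\pi(A)\psi=\hat\pi(\rho(A))$, so $\psi$
is a charge-carrying field. We call $\rho$ a {\it charge} if it has
the following properties.
\begin{itemize}
\item[(A)] {\it Covariance.} Each representation $\rho^q$ is
  covariant, with a representation $U_q$ of $\cG$ and $U_0=U$. We put
  $\hat U:=\bigoplus_qU_q$ and also write $\alpha_g$ for
  $\Ad\hat U(g)$.
\item[(B)] {\it Conjugation.} There is an antiunitary involution
  $\hat J$ extending $J$ with $\hat J\cH_q=\cH_{-q}$ and
  $\hat J\hat\pi(A)\hat J=\hat\pi(JAJ)$.
\item[(C)] {\it Statistics.} Let $\cF$ consist of the operators
  $\alpha_g(\psi)$ and $\hat J\alpha_g(\psi)\hat J$, $g\in\cE$. There
  is a sign $\eps(\rho)$ such that
  \[ \lim_{|a|\to\infty}\|\alpha_a(\Psi)\Psi'
    -\eps(\rho)\,\Psi'\alpha_a(\Psi)\|=0
    \qquad\mbox{for all }\Psi,\Psi'\in\cF. \]
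\item[(D)] {\it Decay of the field.} There is an irreducible unital
  $*$-algebra $\A_0$ of local observables, invariant under $\cE$ and
  $\Ad J$, such that $[\psi,\hat\pi(\alpha_a(A))]\to0$ strongly as
  $|a|\to\infty$ for each $A\in\A_0$.
\end{itemize}
The sign $\eps(\rho)$ is the limit of the group commutator of $\psi$
and $\alpha_a(\psi)$, as in Ref.\ \cite{BDMRS}, and it depends on
$\rho$ only. Condition (B) says that the P$_1$CT-image of the charge
is the opposite charge; $\hat J$ is not assumed to be a modular
conjugation. Pauli's relation reads $\sigma(\rho)=\eps(\rho)$.

\begin{theorem}[Half-integer spin from free photons]\label{thm:photons}
  The free Maxwell net has an automorphism $\gamma$ with the following
  properties.
  \begin{itemize}
  \item[(i)] On each local algebra, $\gamma$ is implemented by a local
    unitary. The irreducible representation $\gamma$ is covariant, and
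    $\sigma(\gamma)=-1$.
  \item[(ii)] $\gamma$ is a charge with $\eps(\gamma)=+1$. In fact,
    all elements of $\cF$ commute.
  \item[(iii)] On each of the algebras $\Max(\pm V+x)$, the
    representation $\gamma$ is unitarily equivalent to the vacuum
    representation.
  \end{itemize}
\end{theorem}
By (iii), $\gamma$ belongs to the charge class of the vacuum, so it is
a boson in the sense of Ref.\ \cite{BR} as well. The proof will be
given in Section \ref{sect:proof1}.

Next let $\A$ be any net, and let $\pi$ be an irreducible covariant
representation. An {\it outgoing photon field} for $\pi$ is a
representation $\out$ of $\Max$ in the same Hilbert space that is
normal on the local algebras and satisfies
\begin{itemize}
\item[(O1)] $U_\pi(g)\out(A)U_\pi(g)^*=\out(\alpha_g(A))$ for
  $g\in\cG$;
\item[(O2)] $\out(\Max(V+x))\subset\pi(\A(V+x))''$ and
  $\out(\Max(-V+x))\subset\pi(\A(V+x))'$ for all $x$;
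\item[(O3)] $\out(\alpha_t(A))\to\omega_0(A)1$ weakly for time
  translations $t\to-\infty$, where $\omega_0$ is the vacuum state of
  $\Max$.
\end{itemize}
These conditions are modelled on the collision theory of massless
bosons \cite{Buc77} and its use in charged sectors \cite{FMS,Buc82}.
Condition (O2) is Huygens' principle.

\begin{theorem}[Univalence is not a property of the charge class]
  \label{thm:classes}
  If $\pi$ has an outgoing photon field, then there is an irreducible
  covariant representation $\pi_1$ with $\sigma(\pi_1)=-\sigma(\pi)$
  that is unitarily equivalent to $\pi$ on each algebra $\A(V+x)$.
\end{theorem}
The proof will be given in Section \ref{sect:proof2}.

To state the positive result, write $X_s$ for the translate of an
operator $X$ by the distance $s$ along the first axis. For a charge
$\rho$, the unitary
\[ Z(s):=\psi_s\,\hat J\psi_s\hat J\,|_{\cH_0} \]
creates the charge and its mirror image at the distance $2s$. Let
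$\cP$ be the natural cone, i.e., the closure of
$\{AJA\Omega:\,A\in\cM\}$. Consider the following conditions, each
of which is required along some sequence $s\to\infty$ only.
\begin{itemize}
\item[(L)] {\it Local action.} $\rho$ maps each of the algebras
  $\A(\pm W-(0,s,0,0))$ onto itself.
\item[(R)] {\it Asymptotic reflection positivity.} There is a phase
  $\lambda$ such that for each $A\in\A_0$, the vectors
  $\Phi(s):=A_sJA_s\Omega$ satisfy
  \[ \dist(Z(s)\Phi(s),\lambda\cP)\to0,\qquad
    \dist(Z(s)^*\Phi(s),\bar\lambda\cP)\to0. \]
\end{itemize}

\begin{theorem}[Spin-statistics connection]\label{thm:spst}
  For every charge $\rho$, condition {\rm(L)} implies {\rm(R)}, and
  {\rm(R)} implies $\sigma(\rho)=\eps(\rho)$.
\end{theorem}
Condition (L) does not require $\rho$ to act trivially anywhere. It
holds for localized automorphisms of a Haag dual net and for all
shifts of a free field by a smooth classical solution. At the formal
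level of the canonical commutation relations, it also holds for
Dirac's gauge invariant electron field \cite{Dir}, which adds the
Coulomb field to the electric field at time zero. The proof will be
given in Section \ref{sect:spst}.

\section{The construction of the cloud: proofs}\label{sect:proofs}

\subsection{Spinor phases}

For $y\in\reals^3\setminus\{0\}$, let $\zeta(y)\in\complex^2$ be a
unit spinor polarized in the direction of $y$. Choose the phases such
that $\zeta$ is a Borel function, continuous off a half-axis. For
$h\in SU(2)$, the spinors $h\zeta(y)$ and $\zeta(hy)$ differ by a
phase. So functions $c$ and $u$ of modulus one are defined by
\[ h\zeta(y)=c(h,y)\,\zeta(hy),\qquad
  u(y,z):=\frac{\langle\zeta(y),\zeta(z)\rangle}
  {|\langle\zeta(y),\zeta(z)\rangle|}, \]
provided that $y$ and $z$ are nonzero and not antiparallel. On the
remaining null sets, put $c=u=1$. Off these sets, the definitions give
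\begin{gather}
  c(hh',y)=c(h,h'y)\,c(h',y),\qquad c(-1,y)=-1,\label{eq:cocycle}\\
  u(hy,hz)=c(h,y)\,\overline{c(h,z)}\,u(y,z).\label{eq:gate}
\end{gather}
The function $u$ is continuous on an open set of full measure.

\subsection{Soft chains}

Let $\pi$ be a covariant representation of $\A$. In this subsection,
write $U$ for $U_\pi$ and $\alpha_x$ for $\Ad U(x)$. A {\it triplet}
$X$ consists of three strongly commuting self-adjoint operators with
$U(h)^*F(X)U(h)=F(hX)$ for all $h\in SU(2)$ and all bounded Borel
functions $F$.

Given mutually commuting triplets $X_1,X_2,\dots$ and bounded Borel
functions $F,G$ on $\reals^6$, put $F_n:=F(X_n,X_{n+1})$ and
\[ d_n(F,G,\Phi):=\sup_{|x|\leq n}\|(\alpha_x(F_n)-F_n)\,G_{n-1}\Phi\|. \]
We call the sequence a {\it soft chain} if
\begin{itemize}
\item[(S1)] each pair $(X_n,X_{n+1})$ has an absolutely continuous
  joint spectral measure, and $X_l$ commutes with $\alpha_x(X_k)$ if
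  $l<n\leq k$ and $|x|\leq n$;
\item[(S2)] each $\pi(\A(O))$ commutes with all but finitely many
  $X_k$;
\item[(S3)] for all $\Phi$ in a total set, $d_n(F,G,\Phi)\to0$ for all
  $F,G$, and $\sum_nd_n(u^q,u^q,\Phi)<\infty$ for all $q\in\integers$.
\end{itemize}
Define the unitaries
\[ w_n:=u_1u_2\cdots u_n=\prod_{k=1}^nu(X_k,X_{k+1}). \]
By (S2), $\Ad w_n^q\circ\pi$ is eventually independent of $n$ on each
local algebra. Its limit extends to a representation $\pi_q$ of $\A$.

\begin{proposition}\label{prop:chain}
  For a soft chain, each $\pi_q$ is covariant, with
  \[ U_q(x)=\mathop{\mbox{\rm s-lim}}_{n\to\infty}w_n^q\,U(x)\,w_n^{-q},
    \qquad U_q(h)=U(h)\,c(h,X_1)^q. \]
  In particular, $U_q(-1)=(-1)^qU(-1)$.
\end{proposition}
\begin{proof}
  We treat $q=1$. For other $q$, replace $u$ and $c$ by their powers.

  \smallskip\noindent{\it Translations.} Put
  $T_n(x):=w_nU(x)w_n^*$. Then
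  \[ T_n(x)-T_{n-1}(x)=w_nU(x)\,\bigl(u_n^*-\alpha_{-x}(u_n^*)\bigr)\,
    w_{n-2}^*u_{n-1}^*. \]
  The operator $w_{n-2}$ is a function of $X_1,\dots,X_{n-1}$, so it
  commutes with the bracket if $|x|\leq n$. Hence,
  $\|(T_n(x)-T_{n-1}(x))\Phi\|\leq d_n(\bar u,\bar u,\Phi)$. By (S3),
  the $T_n(x)$ converge strongly, uniformly on compact sets. The limit
  $U_1(x)$ is a continuous group of isometries and thus of unitaries.
  If the Fourier transform of a Schwartz function $f$ vanishes on
  $\overline V$, then $\int f(x)T_n(x)\,dx=0$. The same holds for the
  limit, which is the spectrum condition. For local $A$ and large $n$,
  one has $T_n(x)\pi_1(A)=\pi_1(\alpha_x(A))T_n(x)$, so $U_1$
  implements the translations.

  \smallskip\noindent{\it Rotations.} By eq.\ (\ref{eq:cocycle}),
  $h\mapsto U_1(h)$ is a representation with $U_1(-1)=-U(-1)$. It is
  weakly measurable on a separable space and, hence, continuous. Fix
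  $h$ and put $c_k:=c(h,X_k)$. By eq.\ (\ref{eq:gate}), the phases in
  the product telescope:
  \begin{equation}\label{eq:telescope}
    U(h)^*w_nU(h)=c_1c_{n+1}^*w_n,\qquad\mbox{i.e.,}\qquad
    w_n^*U_1(h)=U(h)\,c_{n+1}w_n^*.
  \end{equation}
  For large $n$, the operator $c_{n+1}$ commutes with a given local
  algebra, so $U_1(h)^*\pi_1(A)U_1(h)=\pi_1(\alpha_h^{-1}(A))$.

  \smallskip\noindent{\it The group law.} With $x':=h^{-1}x$, eq.\
  (\ref{eq:telescope}) gives
  \[ U_1(h)^*T_n(x)U_1(h)-T_n(x')
    =w_nc_{n+1}^*U(x')\bigl(c_{n+1}-\alpha_{-x'}(c_{n+1})\bigr)w_n^*. \]
  For large $n$, the bracket commutes with $w_{n-1}$. So on $\Phi$,
  the right-hand side has norm at most $d_{n+1}(F,\bar u,\Phi)$, where
  $F(y,z):=c(h,y)$. This tends to zero, whence
  $U_1(h)^*U_1(x)U_1(h)=U_1(h^{-1}x)$.
\end{proof}

\subsection{A low-energy estimate}

\begin{lemma}\label{lem:fock}
  For bounded Borel functions $F,G$ on $\reals^6$, there is a
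  nondecreasing function $\eta_{F,G}$ with $\eta_{F,G}(t)\to0$ as
  $t\to0$ and with the following property. Consider a Bose Fock space
  whose translations satisfy the spectrum condition. Let $Y,Y',Y''$ be
  triples of Segal field operators that create nine orthonormal
  one-particle vectors from the vacuum, each of mean energy at most
  $\delta$. Then
  \[ \|\bigl(\alpha_x(F(Y',Y''))-F(Y',Y'')\bigr)\,G(Y,Y')\,\Omega\|
    \leq\eta_{F,G}(\delta|x|). \]
\end{lemma}
\begin{proof}
  The nine operators commute, and in the vacuum they are independent
  standard Gaussian variables. Let $\|\cdot\|_2$ be the corresponding
  $L^2$-norm on $\reals^9$. A polynomial $p$ of degree $m$ in them
  creates at most $m$ particles, all in the span of the nine vectors.
  On this span, the energy form is bounded by its trace, which is at
  most $9\delta$. So the energy of $p\,\Omega$ has an expectation
  value of at most $9\delta m\|p\|_2^2$. The spectrum condition and
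  $|e^{i\theta}-1|^2\leq2|\theta|$ now give, for each bounded Borel
  function $K$ on $\reals^9$,
  \[ \|(U(x)-1)K\Omega\|\leq
    \inf_p\left(2\|K-p\|_2+(18\,\delta|x|\deg p)^{1/2}\|p\|_2\right). \]
  The right-hand side depends on $K$ and $\delta|x|$ only, and it
  tends to zero with $\delta|x|$ because the polynomials are dense.
  Finally,
  \[ (\alpha_x(F)-F)G\Omega=\alpha_x(F)(1-U(x))G\Omega+(U(x)-1)FG\Omega.
    \qedhere \]
\end{proof}

Once and for all, fix numbers $\delta_1\geq\delta_2\geq\dots>0$ that
decrease so fast that
\begin{itemize}
\item[($\delta$1)] $n\delta_{n-1}\to0$, and
  $\eta_{u^q,u^q}(n\delta_{n-1})\leq2^{-n}$ for $|q|\leq n$;
\item[($\delta$2)] if $\xi$ is a standard Gaussian vector in
  $\reals^6$ and $\xi'$ is any random vector with
  ${\mathbb E}|\xi-\xi'|^2\leq6\delta_n^2$, then
  ${\mathbb E}|u(\xi)-u(\xi')|^2\leq4^{-n}$.
\end{itemize}
The second condition can be met since $u$ is bounded and almost
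everywhere continuous.

\subsection{The magnetic field on the time axis}

For real $f\in C_0^\infty(\reals)$, let $B(f):=\int f(t)\vec B(t,\vec0)\,dt$
be the free magnetic field smeared along the time axis. With
$\hat f(\omega):=\int f(t)e^{i\omega t}dt$, one has
\begin{equation}\label{eq:two-point}
  \langle B^i(f)\Omega,U(a)B^l(f')\Omega\rangle
  =\int\frac{d^3k}{2(2\pi)^3|k|}\,(|k|^2\delta_{il}-k_ik_l)\,
  \overline{\hat f(|k|)}\,\hat f'(|k|)\,e^{-ik\cdot a}.
\end{equation}
For $a=0$, this equals $\delta_{il}\langle f,f'\rangle$, where
\[ \langle f,f'\rangle:=\frac1{6\pi^2}\int_0^\infty\omega^3\,
  \overline{\hat f(\omega)}\hat f'(\omega)\,d\omega,
  \qquad\|f\|^2:=\langle f,f\rangle. \]
So $B(f)$ is a triplet of Segal field operators. By mollifying in
space, one sees that it is affiliated with $\Max(O)$ if $O$ contains
$\supp f\times\{\vec0\}$. It commutes with all fields localized
spacelike or timelike to this set, since the commutator function is
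supported on the light cone.

If $f$ and $f'$ are {\it even}, their Fourier transforms are real, and
then the integral (\ref{eq:two-point}) is real. Hence, all spatial
translates of the $B(f)$ with even $f$ commute. The next lemma shows
that such a field can also be close to a field localized in the past
and to one localized in the future.

\begin{lemma}\label{lem:modes}
  There are even, real, orthonormal test functions $f_1,f_2,\dots$
  such that
  \begin{itemize}
  \item[(i)] $\supp f_k\subset\{R_k<|t|<R_k'\}$, where $R_1>0$ and
    $R_{k+1}>R_k'+k+1$;
  \item[(ii)] the vectors $B^i(f_k)\Omega$ have mean energy at most
    $\delta_k$;
  \item[(iii)] $\|\sgn\cdot f_k\|\leq\delta_k$.
  \end{itemize}
\end{lemma}
\begin{proof}
  By Plancherel's theorem, $\|f\|^2$ is a constant multiple of
  \[ \iint\frac{|\dot f(t)-\dot f(t')|^2}{(t-t')^2}\,dt\,dt'. \]
  Let $f(t)=|t|\chi(\log|t|)$ with real $\chi\in C_0^\infty(\reals)$,
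  and put $\kappa:=\chi+\dot\chi$. The derivatives of $f$ and
  $\sgn\cdot f$ are $\sgn(t)\kappa(\log|t|)$ and $\kappa(\log|t|)$.
  Substitute $|t|=e^r$ and $|t'|=e^{r'}$. The kernel becomes
  $(2\sinh\frac{r-r'}2)^{-2}$ for $tt'>0$ and
  $(2\cosh\frac{r-r'}2)^{-2}$ for $tt'<0$. One obtains constants
  $C_1,C_2>0$ with
  \[ \|\sgn\cdot f\|^2\leq C_1\|\dot\kappa\|_{L^2}^2,\qquad
    \|f\|^2+\|\sgn\cdot f\|^2\geq C_2\|\kappa\|_{L^2}^2. \]
  The first inequality follows from
  $\|\kappa(\cdot+r)-\kappa\|_{L^2}\leq|r|\,\|\dot\kappa\|_{L^2}$. For
  the second one, keep the region $tt'<0$ only and use the
  parallelogram identity.

  Suppose that $f_1,\dots,f_{k-1}$ have been chosen. Take
  $\chi(r)=\chi_0(r/\Lambda)$, where $\chi_0$ ranges over a fixed
  $k$-dimensional space of real test functions. Then
  $\|\dot\kappa\|_{L^2}/\|\kappa\|_{L^2}=O(1/\Lambda)$ uniformly in
  $\chi_0$. For large $\Lambda$, this yields a $k$-dimensional space of
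  even functions, supported away from $0$, with
  $\|\sgn\cdot f\|\leq\delta_k\|f\|$. The dilation
  $f\mapsto f(\cdot/R)$ preserves this inequality, divides the mean
  energies by $R$, and moves the supports outwards. So for large $R$,
  all unit vectors of the dilated space satisfy (i)--(iii). One of
  them is orthogonal to $f_1,\dots,f_{k-1}$, since the scalar products
  of even functions are real.
\end{proof}

\subsection{Proof of Theorem \ref{thm:photons}}\label{sect:proof1}

Put $X_k:=B(f_k)$ in the vacuum representation of $\Max$.

\begin{proof}[Proof of (i)]
  The $X_k$ form a soft chain. Namely, they commute, and their vacuum
  distribution is standard Gaussian. Since $\Omega$ is separating for
  the local algebras, the joint spectral measures are absolutely
  continuous. The rest of (S1) and condition (S2) hold because, by
  Lemma \ref{lem:modes}.(i), the regions concerned are timelike
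  separated. For (S3), take $\Phi=A\Omega$ with local $A$. For large
  $n$, the operator $A$ commutes with all operators in the definition
  of $d_n$, so Lemma \ref{lem:fock} gives
  \[ d_n(F,G,A\Omega)\leq\|A\|\,\eta_{F,G}(n\delta_{n-1}). \]
  Now (S3) follows from ($\delta$1).

  The $w_n$ are commuting local unitaries. So
  $\gamma:=\lim_n\Ad w_n$ is an automorphism of $\Max$, and
  $\gamma^q=\lim_n\Ad w_n^q$ for all $q\in\integers$. Proposition
  \ref{prop:chain} yields statement (i) and condition (A).

  \smallskip\noindent{\it Proof of (ii).} Let $\cD$ be the von Neumann
  algebra generated by the spatial translates of the $X_k$. It is
  abelian, since the $f_k$ are even, and it is invariant under $\cE$.
  By Proposition \ref{prop:chain},
  \[ U_q(g)=U(g)\,z_g^q\qquad(g\in\cE) \]
  with unitaries $z_g\in\cD$ that do not depend on $q$. Indeed,
  $z_h=c(h,X_1)$ and $z_a=\lim_n\alpha_{-a}(w_n)w_n^*$, and the
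  formula is stable under products. Let $\cD$ act on $\hat\cH$ by the
  same operators in each copy $\cH_q$; it then commutes with $\psi$.
  One obtains
  \begin{equation}\label{eq:psi_g}
    \alpha_g(\psi)=U(g)z_gU(g)^*\,\psi\in\cD\psi.
  \end{equation}

  Next consider (B). The operator $J$ transforms the field tensor by
  the reflection $j$. So $\Theta:=JU(h_1)$ is an antiunitary
  involution that commutes with the rotations and satisfies
  $\Theta\vec B(x)\Theta=\vec B(-x)$. It follows that
  $\Theta X_k\Theta=X_k$, whence $J\cD J=\cD$ and
  \[ \Theta\gamma^q(A)\Theta=\gamma^{-q}(\Theta A\Theta),\qquad
    \Theta U_q(h)\Theta=U_{-q}(h). \]
  Define $\hat J:\cH_q\to\cH_{-q}$ as $i^q\,\Theta U_q(h_1)$. This
  operator extends $J$ and implements $\Ad J$. On $\cH_q$, its square
  is $(-1)^qU_q(h_1)^2=(-1)^qU_q(-1)=1$. This proves (B).

  With $b:=-ic(h_1,X_1)\in\cD$, the restriction of $\hat J$ to $\cH_q$
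  is $Jb^q$, and since $\hat J^2=1$, it also equals $b^qJ$. For
  $D\in\cD$, the operator $\hat JD\psi\hat J$ therefore maps $\cH_q$
  to $\cH_{q-1}$ by $Jb^{1-q}Db^qJ=JbDJ$. So it belongs to
  $\cD\psi^*$. Together with eq.\ (\ref{eq:psi_g}), this shows that
  all elements of $\cF$ commute, and (C) holds with $\eps(\gamma)=1$.

  For (D), let $\A_0$ be spanned by the local Weyl operators, and let
  $A$ be such an operator, with one-particle vector $\xi$. It suffices
  to show that $\alpha_a(A)^*\gamma^q(\alpha_a(A))\to1$ strongly for
  each $q$. One has $\alpha_a(A)^*X_k\,\alpha_a(A)=X_k+y_k(a)$ with
  vectors $y_k(a)\in\reals^3$. Split $\xi$ at the energy
  $\delta_k^{1/2}$, and let $\xi_k$ be the part of lower energy. Then
  \[ |y_k^i(a)|\leq2\,|\langle X_k^i\Omega,U(a)\xi\rangle|
    \leq2\|\xi_k\|+2\delta_k^{1/4}\|\xi\|, \]
  which tends to zero as $k\to\infty$, uniformly in $a$. Moreover,
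  $y_k(a)=0$ unless $|a|$ lies within a fixed distance of
  $[R_k,R_k']$. For large $|a|$, this leaves at most one index $k$,
  and this index tends to infinity with $|a|$. The operator in
  question is then either $1$ or
  \[ \bigl(u(X_{k-1},X_k+y_k(a))\,u(X_k+y_k(a),X_{k+1})\,
    u_{k-1}^*u_k^*\bigr)^q. \]
  Applied to $\Omega$, it tends to $\Omega$, since $u$ is almost
  everywhere continuous. It eventually commutes with each local
  observable, so it tends to $1$ strongly.

  \smallskip\noindent{\it Proof of (iii).} Put
  $Y_k^\pm:=B(f_k\pm\sgn\cdot f_k)$. These triplets are localized on
  mutually disjoint parts of the time axis, so they commute, and
  $X_k=\frac12(Y_k^++Y_k^-)$. In the vacuum,
  ${\mathbb E}|X_k-Y_k^-|^2\leq3\delta_k^2$. By ($\delta$2),
  \[ \|\bigl(u(X_k,X_{k+1})-u(Y_k^-,Y_{k+1}^-)\bigr)\Omega\|\leq2^{-k}. \]
  For large $k$, both terms commute with a given local observable.
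  Hence, the unitaries
  \[ v_n:=w_n\prod_{k=1}^nu(Y_k^-,Y_{k+1}^-)^* \]
  and their adjoints converge strongly, and the limit $v$ is unitary.
  The $Y_k^-$ are localized in $-V$ and commute with $\Max(V)$. So
  $\Ad v_n=\Ad w_n$ on $\Max(V)$, and $\gamma=\Ad v$ on this algebra.
  For $-V$, use the $Y_k^+$. The statement for the translated cones
  follows from covariance.
\end{proof}

States of spin $\frac12$ in this sector can be written down. By the
definition of $c$, the map
$\zeta_0\mapsto\langle\zeta(X_1),\zeta_0\rangle\,\Omega$ intertwines
the defining representation of $SU(2)$ on $\complex^2$ with $U_1$.

\subsection{Proof of Theorem \ref{thm:classes}}\label{sect:proof2}

In $\pi$, the photons are not in their vacuum state. This will be
compensated by moving each site of the chain far into the past.

\begin{proof}
  Let $O_k$ be a double cone that contains the translates of
  $\supp f_k\times\{\vec0\}$ by all $x$ with $|x|\leq k$. The net
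  $\Max$ has the split property \cite{LMPR}: there is a type I factor
  $\cN_k$ with $\Max(O_k)\subset\cN_k\subset\Max(\tilde O_k)$ for a
  larger double cone $\tilde O_k$. Let $\Phi_1,\Phi_2,\dots$ be a total
  sequence of unit vectors in the Hilbert space of $\pi$.

  We choose times $t_1,t_2,\dots$ inductively. Given $t_1,\dots,t_k$,
  pick a point $p_k$ on the time axis, earlier than the time $-k$ and
  than $p_{k-1}$, such that $V+p_k$ contains the closures of
  $\tilde O_l+t_l$ for $l\leq k$. All later times will be so negative
  that the closures of $\tilde O_l+t_l$, $l>k$, lie in $-V+p_k$. The
  type I factors $\out(\alpha_{t_l}(\cN_l))$ then commute, and any
  finite number of them generates their tensor product. So $\Phi_m$
  defines a normal state $\omega_m^k$ on
  $\cN_1\otimes\dots\otimes\cN_k$.

  As $t_k\to-\infty$, the state $\omega_m^k$ tends to
  $\omega_m^{k-1}\otimes\omega_0$ on all elementary tensors, by (O3).
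  The limit is normal, and there are elementary tensors of finite-rank
  projections that increase to $1$. Hence, the convergence holds in
  norm, and $t_k$ can be chosen such that
  \[ \|\omega_m^k-\omega_m^{k-1}\otimes\omega_0\|\leq4^{-k}
    \qquad\mbox{for }m\leq k. \]
  For $m<n$, the state of $\Phi_m$ on
  $\cN_{n-1}\otimes\cN_n\otimes\cN_{n+1}$ then differs from
  $\omega_0\otimes\omega_0\otimes\omega_0$ by at most $8\cdot4^{-n}$.

  Let $X_k$ be the image of $\alpha_{t_k}(B(f_k))$ under $\out$. These
  are triplets by (O1). Condition (S1) follows from the local
  normality of $\out$ and the timelike separation of the regions, and
  (S2) follows from (O2). For $|x|\leq n$, the operator
  $(\alpha_x(F_n)-F_n)G_{n-1}$ lies in the threefold tensor product
  just considered. Lemma \ref{lem:fock}, applied to the tensor product
  of three Fock spaces, gives
  \[ d_n(F,G,\Phi_m)^2\leq\eta_{F,G}(n\delta_{n-1})^2
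    +32\,\|F\|_\infty^2\|G\|_\infty^2\,4^{-n}\qquad(n>m). \]
  So (S3) holds, and Proposition \ref{prop:chain} yields a covariant
  representation $\pi_1$ with $U_1(-1)=-U_\pi(-1)$.

  Put $\cR_n:=\pi(\A(V+p_n))''$. By (O2), the triplets
  $X_1,\dots,X_n$ are affiliated with $\cR_n$, and the others commute
  with it. So $\pi_1=\Ad w_n\circ\pi$ on $\A(V+p_n)$. Each forward
  light cone is contained in some $V+p_n$, which proves the stated
  equivalence. Furthermore, $w_{n-1}\in\cR_n$, and $u_n$ commutes with
  $\cR_{n-1}\subset\cR_n$. Therefore,
  \[ \pi_1(\A)''\supset w_n\cR_nw_n^*=u_n\cR_nu_n^*\supset\cR_{n-1}. \]
  The $\cR_n$ generate $\pi(\A)''$, so $\pi_1$ is irreducible.
\end{proof}

\section{Spin \& Statistics}\label{sect:spst}

It remains to prove Theorem \ref{thm:spst}. The field $\psi_s$ does
not commute with the observables in $-W$, so there is no field algebra
of the wedge to which modular theory could be applied. Instead, we
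work with the pair operator $Z(s)$ in the vacuum sector.

The following facts on the natural cone will be used
\cite[Sect.~2.5.4]{BrRo}. Its elements are fixed by $J$ and have
nonnegative scalar products. The pairs $(\cM,\Omega)$ and
$(\cM',\Omega)$ have the same natural cone. Each automorphism of $\cM$
is implemented by a unitary $\Gamma$ with $\Gamma\cP=\cP$ and
$\Gamma J=J\Gamma$. Since $U(h_3)$ fixes $\Omega$ and transforms $\cM$
into $\cM'$, it follows that
\begin{equation}\label{eq:cone}
  U(h_3)\cP=\cP.
\end{equation}

\begin{lemma}\label{lem:phase}
  Let $Z$ be a unitary with $Z\cM Z^*=\cM$ and
  $\|JZJ-\eps Z\|\leq\delta$ for a sign $\eps$. Then there are a phase
  $\lambda$ and a unitary $\Gamma$ with $\Gamma\cP=\cP$ and
  $\|Z-\lambda\Gamma\|\leq\delta$.
\end{lemma}
\begin{proof}
  Let $\Gamma$ implement $\Ad Z|_\cM$ as above. Then $v:=\Gamma^*Z$ is
  a unitary in $\cM'$ with $\|JvJ-\eps v\|\leq\delta$. Let $\mu$ and
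  $\nu$ be points of its spectrum. The spectral projection of $JvJ$
  for a neighborhood of $\bar\mu$ is a nonzero element of $\cM$, and
  that of $v$ for a neighborhood of $\nu$ is a nonzero element of
  $\cM'$. Their product is nonzero, because $\cM$ is a factor. Hence,
  $|\bar\mu-\eps\nu|\leq\delta$. Fix $\mu$ and put
  $\lambda:=\eps\bar\mu$. Then $\|v-\lambda\|\leq\delta$.
\end{proof}

Now let $\rho$ be a charge, and abbreviate $\sigma:=\sigma(\rho)$ and
$\eps:=\eps(\rho)$. By the uniqueness of $U_q|_\cE$, one has
\begin{equation}\label{eq:JUJ}
  \hat J\hat U(g)\hat J=\hat U(jgj)\qquad(g\in\cE).
\end{equation}
In particular, $\cF$ is invariant under $\cE$ and $\Ad\hat J$, and
$\hat U(-1)=\sigma$ on $\cH_{-1}$. Define
\[ \varphi:=\alpha_{h_3}(\hat J\psi\hat J)\in\cF,\qquad
  N:=\psi\varphi|_{\cH_0}. \]
The field $\varphi$ lowers the charge, so $N$ is a unitary in $\cH_0$.
We write $\approx$ for equality up to terms whose norm tends to zero
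as $s\to\infty$.

\begin{lemma}\label{lem:exchange}\mbox{}
  \begin{itemize}
  \item[(i)] $JZ(s)J\approx\eps Z(s)$.
  \item[(ii)] $Z(s)\,U(h_3)Z(s)U(h_3)^*\approx\sigma\,N_sJN_sJ$.
  \item[(iii)] $\langle A_sJA_s\Omega,N_sJN_s\Omega\rangle\to
    |\langle A\Omega,N\Omega\rangle|^2$ for each $A\in\A_0$.
  \end{itemize}
\end{lemma}
\begin{proof}[Proof of (i)]
  Put $\psi^\sharp:=\hat J\psi_s\hat J$ and
  $\varphi^\sharp:=\hat J\varphi_s\hat J$. By eq.\ (\ref{eq:JUJ}),
  these are translates by $-s$ of fixed elements of $\cF$. So by (C),
  each of them commutes with $\psi_s$ and with $\varphi_s$ up to the
  factor $\eps$ and an error that vanishes in norm. In particular,
  $JZ(s)J=\psi^\sharp\psi_s|_{\cH_0}\approx\eps Z(s)$.

  \smallskip\noindent{\it Proof of (ii).} The rotation $h_3$ reverses
  the first axis, so $\alpha_{h_3}(\psi^\sharp)=\varphi_s$. Conjugating
  this by $\hat J$ and using $jh_3j=-h_3$, one obtains
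  $\alpha_{-h_3}(\psi_s)=\varphi^\sharp$. On $\cH_{-1}$, this means
  $\alpha_{h_3}(\psi_s)=\sigma\varphi^\sharp$. Hence, on $\cH_0$,
  \[ Z(s)\,U(h_3)Z(s)U(h_3)^*
    =\sigma\,\psi_s\psi^\sharp\varphi^\sharp\varphi_s
    \approx\sigma\eps^2\,\psi_s\varphi_s\psi^\sharp\varphi^\sharp
    =\sigma\,N_sJN_sJ. \]

  \smallskip\noindent{\it Proof of (iii).} The bounded operators with
  the commutation property that (D) requires of $\psi$ form an
  algebra. This algebra contains the inverses of its unitaries and is
  invariant under $\cE$ and $\Ad\hat J$. So it contains
  $(\psi\varphi)^*$. Put $A':=JAJ$ and $a:=(-2s,0,0)$. For large $s$,
  the operators $A$ and $\alpha_a(A')$ commute. After a translation by
  $-s$, the scalar product becomes
  \begin{align*}
    \langle N^*\alpha_a(A')A\Omega,\,U(a)JN\Omega\rangle
    &=\langle\alpha_a(A')N^*A\Omega,\,U(a)JN\Omega\rangle+o(1)\\
    &=\langle N^*A\Omega,\,U(a)JA^*N\Omega\rangle+o(1).
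  \end{align*}
  This tends to $\langle N^*A\Omega,\Omega\rangle
  \langle\Omega,JA^*N\Omega\rangle=|\langle A\Omega,N\Omega\rangle|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spst}]
  Assume (L). Then $\psi_s$ normalizes both $\hat\pi(\A(W))$ and
  $\hat\pi(\A(-W))$, and so does $\hat J\psi_s\hat J$. Hence,
  $Z(s)\cM Z(s)^*=\cM$. By Lemmas \ref{lem:phase} and
  \ref{lem:exchange}.(i), one has $Z(s)\approx\lambda(s)\Gamma(s)$ with
  $\Gamma(s)\cP=\cP$. Along a subsequence, the phases $\lambda(s)$
  converge. For $A\in\A_0$ and large $s$, one has $A_s\in\cM$ and,
  hence, $A_sJA_s\Omega\in\cP$. This proves (R).

  Now assume (R). Then $Z(s)\Omega\approx\lambda\xi(s)$ with unit
  vectors $\xi(s)\in\cP$. Applying $J$ and Lemma
  \ref{lem:exchange}.(i), one finds $\bar\lambda=\eps\lambda$, i.e.,
  \[ \lambda^2=\eps. \]
  Since $\A_0$ is irreducible, there is an $A\in\A_0$ with
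  $\langle A\Omega,N\Omega\rangle\neq0$. Consider
  \[ I(s):=\langle Z(s)^*A_sJA_s\Omega,\;U(h_3)Z(s)\Omega\rangle. \]
  By (R) and eq.\ (\ref{eq:cone}), the first vector approaches
  $\bar\lambda\cP$ and the second one approaches $\lambda\cP$. So
  $I(s)$ approaches the half-line $\lambda^2[0,\infty)=\eps[0,\infty)$.
  On the other hand, statements (ii) and (iii) of Lemma
  \ref{lem:exchange} give
  \[ I(s)\to\sigma\,|\langle A\Omega,N\Omega\rangle|^2\neq0. \]
  It follows that $\sigma=\eps$.
\end{proof}

\section*{Conclusion}

For localizable charges, the modular symmetry of the vacuum enforces
Pauli's relation. For charges with long-range fields it does not, even
when it is combined with positivity of the energy, rotation
covariance, P$_1$CT-symmetry of the charged sectors, and exact
commutation relations. The free Maxwell field has a Bose sector of
half-integer spin, and a soft cloud reverses the univalence of every
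covariant sector with an outgoing photon field. The rotation by $2\pi$
in such a sector depends on the infrared cloud as well as on the
charge.

The relation is restored if the creation of a charge and its mirror
image asymptotically preserves the natural cone, and this is the case
if the long-range field acts locally. Since $\gamma$ satisfies
(A)--(D), such a hypothesis cannot be omitted from Theorem
\ref{thm:spst}.

We have not verified the hypotheses of that theorem for interacting
quantum electrodynamics, which has not been constructed. Quantum
corrections are known to affect the localization properties of the
electric charge \cite{BDMRS01}, and the sharp-time form of Dirac's
dressing need not survive renormalization. The weaker condition (R)
is, therefore, the one that should be tested there.

\end{document}
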